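\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[centering,width=15.3cm,height=22.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\W}{{\circ}}
\newcommand{\B}{{\bullet}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\usection}[1]{\section*{\textbf{#1}}}

\title{Flags, factorization, and cluster algebras}
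\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Fomin and P.~Pylyavskyy proved that the ring of $\SL_3$ invariants of a
non-alternating cyclic sequence of vectors and covectors is a cluster algebra,
with one seed for each triangulation of a polygon.
We give a short proof of their theorem.
The seeds are obtained from those of V.~Fock and A.~Goncharov by specializing
the variables and factoring them into irreducibles.
Unique factorization and a one-parameter deformation take the place of the case
analysis in the original argument.
\end{abstract}

\maketitle
\tableofcontents

\usection{Introduction}

Place $N\ge5$ vectors and covectors of a three-dimensional space $V$ at the
vertices of a polygon, so that the two kinds do not alternate all the way around.
Fomin and Pylyavskyy \cite[Theorem~8.1]{fp} attached to each triangulation $T$
of the polygon a seed $(Q(T),\zz(T))$ in the ring $R$ of $\SL(V)$ invariants,
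and proved that all these seeds define the same cluster algebra, namely~$R$.
The polygons with only vectors give J.~Scott's cluster structure~\cite{scott}
on the Grassmannians of $3$-planes.

The difficulty of the theorem lies near the boundary of the polygon.
There the invariants attached to $T$ may vanish, coincide, or factor, in a way
that depends on the nearby vertices.
The proof in \cite[Sections~12--15]{fp} cuts $T$ into regions of six types.
It counts the variables, finds their exchange relations, and realizes flips by
mutations, in each instance by going through the local patterns;
representative cases are shown and the others are omitted.
K.~Carde~\cite{carde} later treated spaces of any dimension, with all vectors
grouped together.
Z.~Fu~\cite{fu} used Demazure weaves to treat spaces of any odd dimension.
For $\dim V=3$, the main theorem of that long work assumes $N\ge10$ and recovers
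the cluster structures of~\cite{fp}.

In this paper, we prove the theorem for all $N\ge 5$ and all triangulations,
using only Weyl's generators of $R$ and the Laurent phenomenon.
The (co)vectors determine a flag at each vertex, so we can evaluate the
Fock--Goncharov seeds~\cite{fg} at these flags. Three observations then do most
of the work.
\begin{itemize}
\item
Inverting the nonzero values turns $R$ into a ring of Laurent polynomials.
Comparing units shows that these values have exactly $3N-8$ irreducible factors,
and that the factors are algebraically independent.
\item
The quiver $Q(T)$ is given by a single rule: expand each arrow of the
Fock--Goncharov quiver bilinearly in the irreducible factors of its endpoints.
\item
A Fock--Goncharov mutation either does not change the resulting seed, or mutates
it once. This comes down to showing that a binomial has only two irreducible
factors. For the mutations in a flip, that follows from a grading.
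\end{itemize}
One kind of flip escapes this argument, and is handled by a short direct
computation. No webs, skein relations, or weaves are needed.

Several ingredients come from earlier work.
The identities and factorizations of Section~\ref{sec:special} are those
of~\cite{fp}; we prove again all that we use.
The relation to the Fock--Goncharov seeds was pointed out in~\cite{fp-surfaces},
and the flags appear in~\cite{fu}.
Finding cluster variables from the divisors outside a torus, and the quiver from
a $2$-form or an intersection pairing, is familiar from the theory of braid
varieties \cite{cgglss,glss}.
Our last step is a variant of the criterion of C.~Geiss, B.~Leclerc, and
J.~Schr\"oer \cite[Theorem~1.4]{gls}, which is also used in~\cite{fu}.
The grading comes from a twist along a diagonal, of the kind used by
W.~Goldman~\cite{goldman}, and the use of convex polygons for positivity follows
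\cite{fg-convex}.

\smallskip
\centerline{------------}
\smallskip

Sections~\ref{sec:rings}--\ref{sec:seeds} introduce the ring, the special
invariants, and the seeds. The results are stated in Section~\ref{sec:main}.
Sections~\ref{sec:special-proofs} and~\ref{sec:frames} establish the basic
properties of special invariants and of the specialized seeds.
Section~\ref{sec:mutations} studies a single mutation, and
Section~\ref{sec:proof-main} deduces that $R$ is a cluster algebra.
Section~\ref{sec:exchange} shows that our quivers and frozen variables are the
ones defined in~\cite{fp}.

\usection{Preliminaries}

\section{Rings of invariants and cluster algebras}
\label{sec:rings}

Let $V\cong\CC^3$ carry a volume form $\vol$, and let $\vol^*$ be the dual form
on~$V^*$. We write the pairing of $V$ and $V^*$ as $\pair{\cdot}{\cdot}$, in
either order. The volume forms define cross products $V\times V\to V^*$ and
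$V^*\times V^*\to V$. If $u,v$ lie in one of these spaces and $w$ in the other,
then
\begin{equation}
\label{eq:cross}
(u\times v)\times w=\pair uw\,v-\pair vw\,u .
\end{equation}

Fix a convex $N$-gon, $N\ge5$, with vertices labeled clockwise by $\ZZ/N\ZZ$ and
colored black ($\B$) or white~($\W$). The cyclic word $\sigma$ of colors is the
\emph{signature}. We always assume that $\sigma$ is \emph{non-alternating}: some
two adjacent vertices have the same color.
Let $v_p$ be an indeterminate vector if $p$ is black, and an indeterminate
covector if $p$ is white. Let $S$ be the polynomial ring in the coordinates of
the~$v_p$, let $R=R_\sigma(V)=S^{\SL(V)}$, and let $\Fcal$ be the field of
fractions of~$R$.

By the First Fundamental Theorem~\cite{weyl}, $R$ is generated by the
\emph{Weyl generators}: the pairings $\pair{v_p}{v_q}$ and the volumes of triples
of vectors or of covectors.
Since $\SL(V)$ is connected and has no nontrivial characters, the irreducible
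factors in $S$ of an invariant are invariants.
So $R$ is a unique factorization domain, and irreducibility means the same in
$R$ and in~$S$.
The transcendence degree of $\Fcal$ is at least
\[
d=3N-8 .
\]
Indeed, some three vertices have the same color. The volume of their (co)vectors,
together with the coordinates of the other $N-3$ (co)vectors relative to this
basis, gives $d$ algebraically independent elements.

A \emph{seed} $(Q,\zz)$ in $\Fcal$ consists of an algebraically independent set
$\zz\subset\Fcal$, split into \emph{mutable} and \emph{frozen} variables, and a
quiver $Q$ on $\zz$ without loops or $2$-cycles.
The \emph{exchange binomial} of $z\in\zz$ is
$P_z=\prod_{w\to z}w+\prod_{z\to w}w$.
Mutation at a mutable $z$ adds an arrow $u\to w$ for each path $u\to z\to w$,
reverses the arrows at~$z$, cancels $2$-cycles, and replaces $z$ by $z'=P_z/z$.
Arrows between frozen variables play no role, but it is convenient to keep them.
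The \emph{cluster algebra} $\Acal(Q,\zz)$ is the $\CC$-algebra generated by the
variables of all seeds obtained by repeated mutation. Frozen variables are not
inverted.

\begin{theorem}[Laurent phenomenon \cite{ca1}, {\cite[Section~3.3]{fwz}}]
\label{th:laurent}
Each variable of each seed mutation equivalent to $(Q,\zz)$ is a Laurent
polynomial in $\zz$ with integer coefficients, with no frozen variable in the
denominator.
\end{theorem}

\section{Special invariants}
\label{sec:special}

Define vectors $x_p$ and covectors $y_p$ by
\begin{equation}
\label{eq:flags}
\begin{aligned}
x_p&=v_p, & y_p&=x_p\times x_{p+1} &&\text{if $p$ is black},\\
y_p&=v_p, & x_p&=y_p\times y_{p+1} &&\text{if $p$ is white}.
\end{aligned}
\end{equation}
The recursion stops at the first two adjacent vertices of the same color.
We have $\pair{y_p}{x_p}=0$, and we call the pair $(x_p,y_p)$ a \emph{flag}.
Its component other than $v_p$ is the \emph{derived} component.
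The \emph{special invariants} are
\[
J_p^q=\pair{y_q}{x_p},\qquad
J_{pqr}=\vol(x_p,x_q,x_r),\qquad
J^{pqr}=\vol^*(y_p,y_q,y_r),
\]
where $p\ne q$, and $p,q,r$ are distinct and in clockwise order.
They include the Weyl generators.
We also set $J_p^p=0$ and $J_{pq}^{rs}=J_p^rJ_q^s-J_p^sJ_q^r$.
These are the invariants of \cite[Definition~6.1]{fp}: the trees $\Lambda_p$ and
$\Lambda^p$ used there are pictures of the iterated cross products $x_p$
and~$y_p$.
\emph{Color reversal} interchanges black with white, $x$ with~$y$, and subscripts
with superscripts. Every statement in this section may be color-reversed.

For $p,q,r,s$ in clockwise order, arbitrary flags satisfy
\begin{align}
J_{pqr}J^{pqr}&=J_p^qJ_q^rJ_r^p+J_q^pJ_r^qJ_p^r, \label{eq:tri}\\
J_p^rJ_{qrs}&=J_q^rJ_{prs}+J_s^rJ_{pqr}, \label{eq:black}\\
J_p^rJ^{pqs}&=J_p^qJ^{prs}+J_p^sJ^{pqr}, \label{eq:white}\\
J_p^rJ_{rs}^{pq}&=J_p^qJ_r^pJ_s^r+J_{prs}J^{pqr}, \label{eq:mixed1}\\
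J_r^pJ_{sp}^{qr}&=J_r^qJ_s^pJ_p^r+J_{prs}J^{pqr}. \label{eq:mixed2}
\end{align}
Here \eqref{eq:black} is Cramer's rule for $x_p,x_q,x_r,x_s$ paired with~$y_r$,
and \eqref{eq:white} is its color reversal, relabeled. The other three expand a
product of two volumes as a $3\times3$ determinant of pairings.

We reserve the word \emph{side} for the sides of the polygon; an \emph{edge} is a
side or a diagonal. A triangle is \emph{inner} if its three edges are diagonals.
The triangle $(p,p+1,p+2)$ is the \emph{ear} at~$p$. We name it by the colors of
$p$ and $p+1$, and call it \emph{mixed} if they differ. Put
\[
(c_p,e_p)=(J_p^{p+1},J_p^{p+2})\ \text{ for $p$ black},\qquad
(c_p,e_p)=(J_{p+1}^p,J_{p+2}^p)\ \text{ for $p$ white}.
\]

Let $p$ be white. Then $J_p^{p+1}=0$, and
$x_p\times x_{p+1}=c_p\,y_{p+1}$ by~\eqref{eq:cross}.
This gives the \emph{side identities} for the side $(p,p+1)$:
\begin{equation}
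\label{eq:side}
J^{p,p+1,j}=J_p^j,\qquad J_{p,p+1,j}=c_p\,J_j^{p+1}.
\end{equation}
For a black $p$, the side identities are the color reversals of these.
For a $\W\W$-ear at $p$ we get $J_p^{p+2}=c_p$.
For a $\W\B$-ear at~$p$, formula \eqref{eq:cross} gives
\begin{equation}
\label{eq:collinear}
e_p\,x_{p+1}=x_p+c_p\,x_{p+2}.
\end{equation}
Consequently $J_{p,p+1,p+2}=0$, and
\begin{align}
e_pJ_{p+1}^s&=J_p^s+c_pJ_{p+2}^s, \label{eq:ear}\\
J_{p,p+2,j}&=e_pJ_j^{p+1}, \label{eq:fac-tri}\\
J_p^{p+2}&=e_pc_{p+1}, \label{eq:fac2}\\
J_p^{p+3}&=e_pe_{p+1}\quad\text{if $p+2$ is white}. \label{eq:fac3}
\end{align}

\begin{proposition}
\label{prop:positive}
The only special invariants that vanish identically are $J_p^{p+1}$ for white~$p$,
$J_{p,p+1,p+2}$ for a $\W\B$-ear, and their color reversals.
There is a real point at which all the others are positive.
\end{proposition}

\begin{proposition}
\label{prop:irreducible}
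\ 
\begin{enumerate}
\item[(a)]
If $pq$ is a diagonal, then $J_p^q$ is irreducible, unless it is the left side of
an instance of \eqref{eq:fac2}, \eqref{eq:fac3}, or their color reversals.
\item[(b)]
If $pqr$ is an inner triangle and none of its edges cuts off a $\W\B$-ear, then
$J_{pqr}$ is irreducible.
\end{enumerate}
\end{proposition}

We call the signatures $[\B\W\B\W\B]$ and $[\W\B\W\B\W]$ \emph{exceptional}.

\begin{corollary}
\label{cor:factors}
\ 
\begin{enumerate}
\item[(a)]
Each nonzero special invariant is a product of irreducible special invariants.
\item[(b)]
For a $\W\B$-ear at~$p$, the invariant $e_p$ is irreducible, unless $N=5$ and the
colors starting from $p$ read $\W\B\W\B\W$.
\item[(c)]
If $pqr$ is inner, then $J_{pqr}$ is an irreducible polynomial times the product
of the $e_i$ over some of the $\W\B$-ears cut off by its edges.
\end{enumerate}
\end{corollary}

\begin{proposition}
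\label{prop:proportional}
Proportional nonzero special invariants are equal.
\end{proposition}

Thus the factorization in Corollary~\ref{cor:factors}(a) is unique, with no
ambiguity of scalars. We use these representatives of irreducible factors whenever
possible. The irreducible factors of $c_1,\dots,c_N$ form the set $\cc_\sigma$ of
\emph{coefficient invariants}.

\section{Seeds associated to triangulations}
\label{sec:seeds}

We first recall the Fock--Goncharov seeds. For now, the flags are arbitrary.

\begin{definition}
A \emph{colored triangulation} is a triangulation of the polygon with each
triangle colored black or white. Its quiver has vertices labeled $J_p^q$ and
$J_q^p$ for each edge~$pq$, a vertex $J_{pqr}$ for each black triangle, and a
vertex $J^{pqr}$ for each white one. The vertices on the sides are frozen.
For each of the three clockwise readings $p,q,r$ of a triangle, draw the arrows
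\begin{align*}
&J_q^r\to J_{pqr}\to J_p^r\to J_q^r &&\text{if it is black},\\
&J_r^q\to J^{pqr}\to J_r^p\to J_r^q\quad\text{and}\quad J_p^q\to J_q^p
&&\text{if it is white}.
\end{align*}
Then cancel $2$-cycles.
\end{definition}

The arrows $J_p^q\to J_q^p$ survive on a diagonal only if it separates triangles
of different colors. It follows that the quiver is compatible with color
reversal, up to arrows joining the two vertices on a side.

\begin{proposition}
\label{prop:fg}
Let $pr$ be a diagonal separating triangles $pqr$ and $prs$.
\begin{enumerate}
\item[(a)]
Mutation at the vertex of a triangle changes its color. The exchange relation
is~\eqref{eq:tri}.
\item[(b)]
The exchange relation at $J_p^r$ is \eqref{eq:black} if both triangles are black,
and \eqref{eq:white} if both are white. If $pqr$ is white and $prs$ is black, the
relations at $J_p^r$ and $J_r^p$ are \eqref{eq:mixed1} and~\eqref{eq:mixed2}.
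\item[(c)]
Suppose the two triangles have the same color. Flip $pr$ to $qs$, keeping that
color. The mutations at $J_p^r$ and $J_r^p$ commute, and together they give the
same labeled quiver as the mutations at $J_q^s$ and $J_s^q$ applied to the flipped
triangulation.
\end{enumerate}
\end{proposition}

A \emph{frame} is the labeled quiver of a colored triangulation, or a labeled
quiver obtained from one as in (b) or~(c).
A frame has $5N-8$ labels. We now evaluate them at the flags~\eqref{eq:flags}.
One of the two labels on each side then vanishes, and the other is~$c_p$.

\begin{definition}
A frame $\Phi$ is \emph{admissible} if none of its mutable labels vanishes, and
each side has a side identity that involves only labels of~$\Phi$.
In that case, let $\zz(\Phi)$ be the set of irreducible factors of the nonzero
labels, and put
\[
\Omega(\Phi)=\sum_{A\to B}A\wedge B\ \in\ {\textstyle\bigwedge^2}(\Fcal^*/\CC^*),
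\]
the sum being over the arrows between nonzero labels.
The group $\Fcal^*/\CC^*$ is free abelian on the irreducibles of~$R$.
So there is a unique quiver $Q(\Phi)$ on $\zz(\Phi)$, without loops or $2$-cycles,
for which $\Omega(\Phi)=\sum_{z\to w}z\wedge w$.
\end{definition}

By Proposition~\ref{prop:positive} and~\eqref{eq:side}, a colored triangulation is
admissible if and only if its $\W\B$-ears are white and its $\B\W$-ears are black.

\begin{definition}
\label{def:seed}
The \emph{standard coloring} of a triangulation $T$ makes the $\W\B$-ears white and
all other triangles black. If $\Phi$ is its frame, we set $\zz(T)=\zz(\Phi)$ and
$Q(T)=Q(\Phi)$. The frozen variables are the elements of~$\cc_\sigma$.
\end{definition}

The label of a white ear is $J^{p,p+1,p+2}=J_p^{p+2}$. Hence $\zz(T)$ consists of
the irreducible factors of the nonzero $J_p^q$, $J_q^p$, $J_{pqr}$ attached to the
edges and triangles of~$T$. This is the extended cluster of
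\cite[Definition~7.1]{fp}.

\begin{example}
Let $\sigma=[\W\W\W\B\W\W\W\B]$, and let $T$ have diagonals $17$, $27$, $25$, $57$,
$35$. The factor $e_8=J_8^2$ occurs in the labels $J_7^2=e_7e_8$ and
$J_{127}=c_1e_7e_8$. The arrows into these two vertices come from $J_{127}$,
$J_5^2$, $J_2^7$, and $J_7^1=e_7c_8$. The arrows out of them go to $J_{257}$,
$J_7^2$, $J_1^7=e_7$, and~$c_1$. After cancellation, the exchange binomial of
$e_8$ is $c_8J_2^7J_5^2+J_{257}$, as in \cite[Example~7.11]{fp}.
\end{example}

In \cite{fp}, the quiver is instead specified through its exchange relations.
Call a quadrilateral $(p,p+1,p+2,p+3)$, and a flip inside it, \emph{alternating}
if the colors of $p,p+1,p+2$ alternate.

\begin{definition}
\label{def:list}
The \emph{listed relations} of $T$ are the following identities, written for $T$
and for all triangulations obtained from it by alternating flips.
For each triangle, take~\eqref{eq:tri}.
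For each diagonal $pr$ separating $pqr$ and $prs$, with both ways of naming the
vertices, take
\begin{enumerate}
\item[(i)] relation \eqref{eq:black};
\item[(ii)] relations \eqref{eq:mixed1} and \eqref{eq:mixed2}, if $pqr$ is not inner;
\item[(iii)] relation \eqref{eq:ear} or its color reversal, if $pqr$ is a mixed ear;
\item[(iv)] relation \eqref{eq:white}, if neither triangle is inner.
\end{enumerate}
Discard the relations with a vanishing term on the right.
To \emph{distill} a relation, divide it by the greatest common divisor of its two
terms on the right.
\end{definition}

The quiver of \cite[Definition~7.10]{fp} is the one whose exchange relations are
the distilled relations of \cite[Definition~7.8]{fp}.

\begin{remark}
The list in \cite[Definition~7.8]{fp} does not include item~(iv), and is in
general too short without it. Suppose that $T$ contains the triangles
$(p,r-1,r)$ and $(p,r,r+1)$, with $r-1$ white, $r$ black, and $p$ far from~$r$.
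Then every relation for $J_p^r$ in (i) and~(ii) has a vanishing term.
Theorem~\ref{th:relations}(a) below applies in particular to the shorter list.
\end{remark}

\usection{Results}

\section{Main results}
\label{sec:main}

\begin{theorem}
\label{th:main}
Let $\sigma$ be a non-alternating signature of length $N\ge5$.
For every triangulation~$T$, the pair $(Q(T),\zz(T))$ is a seed in $\Fcal$ with
$3N-8$ variables, and
\[
R_\sigma(V)=\Acal(Q(T),\zz(T)).
\]
The seeds associated to all triangulations are mutation equivalent.
\end{theorem}

\begin{theorem}
\label{th:relations}
For every triangulation $T$:
\begin{enumerate}
\item[(a)] each listed relation distills to an exchange relation of $(Q(T),\zz(T))$;
\item[(b)] the exchange relation of each $z\in\zz(T)\setminus\cc_\sigma$ arises in
this way.
\end{enumerate}
\end{theorem}

The exchange relations determine a quiver up to reversing the arrows at some
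connected components of its mutable part, which does not affect the cluster
structure. So Theorem~\ref{th:relations} identifies $Q(T)$ with the quiver
of~\cite{fp}, and Theorem~\ref{th:main} is then \cite[Theorem~8.1]{fp}.

\usection{Proofs}

\section{Properties of special invariants}
\label{sec:special-proofs}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Rewrite $\sigma$ as a cyclic word in the letters $\mathsf m$ (move) and
$\mathsf t$ (turn), replacing $\B$ by $\mathsf{mt}$ and $\W$ by $\mathsf{tm}$.
No letter occurs three times in a row. The factors $\mathsf{mm}$ and $\mathsf{tt}$
correspond to the $\W\B$-ears and the $\B\W$-ears. There are $k\ge N/2>2$ runs of
each letter.

Take a convex $k$-gon $\Pi$ in the real affine plane. Carry a boundary point,
together with a supporting line through it, once counterclockwise around~$\Pi$.
A run of moves slides the point from one corner to the next. A run of turns
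rotates the line about a corner, from one edge of $\Pi$ to the next. In a run of
length~$2$, we make one stop on the way.
Let $(\bar x_p,\bar y_p)$ be the position just before the $p$th letter of $\sigma$
is read. View points as vectors with last coordinate~$1$, and lines as covectors
that are nonnegative on~$\Pi$. These pairs satisfy the cross product formulas in
\eqref{eq:flags} up to positive factors. So if we take $v_p=\bar x_p$ or
$\bar y_p$ according to the color of~$p$, then $x_p$ and $y_p$ are positive
multiples of $\bar x_p$ and~$\bar y_p$.

By convexity, three of the points in cyclic order have positive volume, unless
they come from a factor $\mathsf{mm}$. The dual statement holds for the lines.
Also $\pair{\bar y_q}{\bar x_p}>0$, unless $(\bar x_p,\bar y_q)$ is one of the $2N$
positions visited. These exceptions are the invariants already known to vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:irreducible}]
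We prove the statement together with its color reversal, so we may assume that
$N$ and $1$ are black. Write $x_{N+1}=v_{N+1}=v_1$. For $2\le i\le N$, the flag at
$i$ depends only on $v_i,\dots,v_{N+1}$.
Call a polynomial (co)vector \emph{primitive} if its coordinates have no common
factor, and say that it is \emph{beyond $i$} if it depends only on
$v_{i+1},\dots,v_{N+1}$.

Let $2\le i\le N$, and let $w$ be primitive and beyond~$i$.
Then $\pair{v_i}{w}$ is irreducible, or $v_i\times w$ is primitive, whichever is
defined. In particular, $x_i$ and $y_i$ are primitive, by descending induction.
If $i$ is white and $w$ is a vector, then
\[
x_i\times w=\pair{v_i}{w}\,y_{i+1}-\pair{y_{i+1}}{w}\,v_i .
\]
As a linear function of $v_i$, this is nonzero wherever $w$ and $y_{i+1}$ are
nonzero, so it has no common factor independent of~$v_i$. It has rank $2$ wherever
$\pair{y_{i+1}}{w}\neq0$; a common factor involving $v_i$ would force rank~$1$.
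This proves the first of the following rules. Both hold with colors reversed too.
\begin{enumerate}
\item[(A)]
If $w$ is a primitive vector beyond $i$, then $x_i\times w$ is primitive, unless
$i$ is white and $\pair{y_{i+1}}{w}=0$.
\item[(B)]
If $w$ is a primitive covector beyond $i+1$, then $\pair{w}{x_i}$ is irreducible,
unless the ear at $i$ is $\W\B$ and $\pair{w}{x_{i+2}}=0$.
For black~$i$, it is enough that $w$ be beyond~$i$.
\end{enumerate}
For white~$i$, rule (B) follows from the reversed rule (A) at $i+1$, since
$\pair{w}{x_i}=\pair{v_i}{y_{i+1}\times w}$.
By (A) and Proposition~\ref{prop:positive}, for $2\le i<j\le N+1$ the product
$x_i\times x_j$ is primitive unless $i$ is white and $j=i+1$, or the ear at $i$ is
$\W\B$ and $j=i+2$.

(a) If $q\ne1$, take the indices in $\{2,\dots,N+1\}$ and apply (B) or its reversal
at the smaller one. For $p<q$, the exception requires a $\W\B$-ear at $p$ and
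$J_{p+2}^q=0$. This is \eqref{eq:fac2} or~\eqref{eq:fac3}. The case $q<p$ gives
their reversals.

If $q=1$, then $J_p^1=\pair{w}{x_2}$ with $w=x_p\times x_{N+1}$ and $3\le p\le N-1$.
Here $w$ is primitive, unless $J_p^1$ is an instance of~\eqref{eq:fac2}.
If $2$ is black, we are done. If $2$ is white, then $p=3$ is the reversal
of~\eqref{eq:fac2}. For $p\ge4$, the exception in (B) requires that $3$ be black and
$\vol(x_4,x_p,x_1)=0$. The triangle $(4,p,1)$ is not an ear, so this forces $p=4$,
which is the reversal of~\eqref{eq:fac3}.

(b) Take $2\le p<q<r\le N+1$. Then $J_{pqr}=\pair{w}{x_p}$, where $w=x_q\times x_r$
is primitive. If the ear at $p$ is $\W\B$, then $q\ne p+2$ by assumption, and
$J_{p+2,q,r}\ne0$ since that triangle is not an ear. So (B) applies.
The same argument treats $J^{pqr}$ when $r\le N$.

There remains $J^{1qr}$, with $3\le q$ and $q+2\le r\le N-1$. We have
\[
J^{1qr}=\pair{w}{x_2},\qquad w=J_1^q\,y_r-J_1^r\,y_q .
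\]
Since $y_q\times y_r$ is primitive, a common irreducible factor of the coordinates
of $w$ would divide $J_1^q$ and $J_1^r$. But $J_1^q$ is irreducible by (a) and
involves~$v_q$, while $J_1^r$ is nonzero and does not. So $w$ is primitive.
If $2$ is black, we are done. Otherwise $q\ge4$ by assumption, and by (B) it
suffices to see that $\pair{w}{x_4}=J_{14}^{qr}$ is nonzero. For $q=4$ it equals
$J_1^4J_4^r$. For $q>4$, apply \eqref{eq:mixed1} to the vertices $q,r,1,4$ and use
Proposition~\ref{prop:positive}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factors}]
Each $c_p$ is either a pairing $\pair{v_p}{v_{p+1}}$ or an invariant attached to the
diagonal $(p,p+2)$. So (a) follows by induction on degree from
Proposition~\ref{prop:irreducible}, \eqref{eq:side}, and
\eqref{eq:fac-tri}--\eqref{eq:fac3}.
For (b), note that $e_p=J_{p+2}^p$ can only be the left side of \eqref{eq:fac3},
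with $p=(p+2)+3$.

For (c), we may assume that the triangle is $(p,p+2,j)$, with a $\W\B$-ear at~$p$.
In \eqref{eq:fac-tri}, the factor $J_j^{p+1}$ is irreducible unless \eqref{eq:fac3}
or its reversal applies. In that case two edges of the triangle cut off
$\W\B$-ears, at $i$ and $i+2$ say, and the invariant equals $e_ie_{i+1}e_{i+2}$.
Since $N\ge6$, the middle factor is irreducible by~(b).
\end{proof}

\section{Properties of frames}
\label{sec:frames}

\begin{proof}[Proof of Proposition~\ref{prop:fg}]
Mutation at $J_{pqr}$ reverses the six arrows at this vertex, and adds an arrow
from each of $J_p^q,J_q^r,J_r^p$ to each of $J_q^p,J_r^q,J_p^r$. Three of these nine
arrows cancel. What remains is the quiver of a white triangle. This proves~(a),
and (b) is read off from the arrows.

In (c), the vertices $J_p^r$ and $J_r^p$ are not adjacent, so the mutations commute.
Suppose the triangles are black. Rename $p,q,r,s$ as $1,2,3,4$ modulo~$4$, and put
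$\Delta_i=J_{i-1,i,i+1}$. After the two mutations, the arrows coming from the
quadrilateral are
\[
J_{i-1}^i\to\Delta_i\to J_{i+1}^i\to J_{i-1}^i,\qquad \Delta_{i+1}\to\Delta_i
\qquad(i\in\ZZ/4\ZZ).
\]
This is invariant under $i\mapsto i+1$, which proves the claim. The white case
follows by color reversal, as the extra arrows along the four outer edges are not
affected.
\end{proof}

\begin{lemma}
\label{lem:admissible}
\ 
\begin{enumerate}
\item[(a)]
If an admissible colored triangulation is mutated at a vertex on a diagonal, and
both terms of the exchange relation are nonzero, then the new frame is admissible.
\item[(b)]
If both colored triangulations in Proposition~\ref{prop:fg}(c) are admissible, then
so are the frames between them.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The new label is nonzero by Proposition~\ref{prop:positive}.
The side identities of a colored triangulation involve only the $c_p$ and neighbors
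of vanishing vertices, so they are unaffected.

(b) Every label occurs in one of the two triangulations. Suppose the triangles are
black. The label $J_p^r$ can occur only in the side identities of $qr$ and~$rs$.
When $J_p^r$ is replaced by $J_{qrs}$, use instead the identities for the
triangle~$qrs$, which involve $J_s^r$ and~$J_q^r$. The other mutations, and the
white case, are symmetric.
\end{proof}

Each label of a frame is homogeneous in each of the $2N$ components $x_p,y_p$ of
arbitrary flags. We refer to these degrees as \emph{formal degrees}.

\begin{lemma}
\label{lem:torus}
Let $\Phi$ be an admissible frame.
\begin{enumerate}
\item[(a)]
The set $\zz(\Phi)$ consists of $d=3N-8$ algebraically independent elements, and
$R\subset\CC[\zz(\Phi)^{\pm1}]$. Modulo scalars, the nonzero labels generate the
free abelian group on~$\zz(\Phi)$.
\item[(b)]
A nontrivial Laurent monomial in the nonzero labels whose formal degrees are all
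zero has a nonconstant value in~$\Fcal$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\cong\ZZ^{4N-8}$ be the group of formal Laurent monomials in the nonzero
labels. Let $\delta:L\to\ZZ^N$ record the formal degrees in the $N$ derived
components. The side identity for $(p,p+1)$ gives an element $\rho_p\in L$ with
value $1$ in~$\Fcal$. By~\eqref{eq:side}, after inverting $\rho_p$ if necessary,
$\delta(\rho_p)$ has entry $1$ at~$p$, entry $-1$ at $p+1$ if the colors of $p$ and
$p+1$ differ, and no other nonzero entries.
Since $\sigma$ is non-alternating, these vectors form a unitriangular matrix after
a cyclic shift. Hence
\[
L=\langle\rho_1,\dots,\rho_N\rangle\oplus\ker\delta ,
\]
and $\ker\delta$ has rank~$d$. Let $t_1,\dots,t_d\in\Fcal$ be the values of a basis
of $\ker\delta$. Every nonzero label is a Laurent monomial in the~$t_i$.

Consider arbitrary flags for a moment. They form an irreducible variety on which no
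label vanishes identically. By Proposition~\ref{prop:fg}, all frames are connected
by mutations, and every special invariant is a label of some frame.
By Theorem~\ref{th:laurent}, it is an integer Laurent polynomial in the labels
of~$\Phi$, with only mutable labels in the denominator. As $\Phi$ is admissible,
we may substitute the flags~\eqref{eq:flags}. Thus
\begin{equation}
\label{eq:integral}
\text{every special invariant lies in }\ZZ[t_1^{\pm1},\dots,t_d^{\pm1}].
\end{equation}
This includes the Weyl generators, so $R\subset\CC[t_1^{\pm1},\dots,t_d^{\pm1}]$.
Since $\Fcal$ has transcendence degree at least~$d$, the $t_i$ are algebraically
independent. This proves~(b).

Inverting the nonzero labels is the same as inverting $\zz(\Phi)$, so
\[
R[z^{-1}:z\in\zz(\Phi)]=\CC[t_1^{\pm1},\dots,t_d^{\pm1}].
\]
Modulo scalars, the units on the left form the free abelian group on $\zz(\Phi)$,
and those on the right form the free abelian group on the~$t_i$. This proves~(a).
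\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proportional}]
Let $J=\gamma J'$. The invariant $J'$ is a label of some admissible colored
triangulation, and hence a monomial in the corresponding~$t_i$.
By~\eqref{eq:integral}, $\gamma$ is an integer. By symmetry, so is $\gamma^{-1}$.
Proposition~\ref{prop:positive} gives $\gamma>0$.
\end{proof}

\section{Mutations}
\label{sec:mutations}

In this section, $\Phi$ and $\Phi'$ are admissible frames related by one of the
mutations in Proposition~\ref{prop:fg}, with exchange relation
\[
AA'=M_1+M_2 .
\]
If $M_1$ and $M_2$ are nonzero, we write $M_i=gP_i$, where $g$, $P_1$, $P_2$ are
monomials in $\zz(\Phi)$ and $P_1,P_2$ are coprime. We then set $P=P_1+P_2$.

\begin{lemma}
\label{lem:step}
\ 
\begin{enumerate}
\item[(a)]
If $M_1$ or $M_2$ vanishes, then $\zz(\Phi')=\zz(\Phi)$ and $Q(\Phi')=Q(\Phi)$.
\item[(b)]
Otherwise $\zz(\Phi')$ is obtained from $\zz(\Phi)$ by replacing one element $z$ by
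a new element~$z'$. Each of $z,z'$ divides $P$ exactly once. The element $z$ divides
$A$ and no other nonzero label of~$\Phi$, and its exchange binomial in $Q(\Phi)$
is~$P$.
\item[(c)]
If moreover $P=zz'$, then $(Q(\Phi'),\zz(\Phi'))$ is the mutation of
$(Q(\Phi),\zz(\Phi))$ at~$z$.
\end{enumerate}
\end{lemma}

We call $z$ the \emph{private factor} of~$A$.

\begin{proof}
Let $M_1$ come from the incoming arrows. By the rule for quiver mutation,
\begin{equation}
\label{eq:change}
\Omega(\Phi')-\Omega(\Phi)=(AA')\wedge(M_1/M_2)+M_1\wedge M_2 ,
\end{equation}
where vanishing labels are omitted from $M_1$ and $M_2$ on the right side.

(a) Here $AA'$ is $M_1$ or~$M_2$. So all factors of $A$ and $A'$ divide labels common
to both frames, and the right side of \eqref{eq:change} is zero.

(b) The ratio $M_1/M_2$ has formal degrees zero, so it is nonconstant by
Lemma~\ref{lem:torus}(b). Thus $P$ is not a unit of $\CC[\zz(\Phi)^{\pm1}]$, and it
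has an irreducible factor outside $\zz(\Phi)$. This factor divides~$A'$.
The sets $\zz(\Phi)$ and $\zz(\Phi')$ are therefore different, and of the same size.
An element $z\in\zz(\Phi)\setminus\zz(\Phi')$ divides $A$ and no other nonzero label
of either frame. Since the labels of $\Phi$ generate the free abelian group on
$\zz(\Phi)$, there is only one such~$z$, and it divides $A$ exactly once.
The same holds for $z'$ and~$A'$. As $AA'=gP$, each of $z,z'$ divides $P$ exactly
once. The arrows at $z$ come only from the arrows at~$A$, so its exchange binomial
is $P_1+P_2$.

(c) Substitute $AA'=gzz'$ and $M_i=gP_i$ in~\eqref{eq:change}. The terms containing
$g$ cancel, leaving $(zz')\wedge(P_1/P_2)+P_1\wedge P_2$. This is the change produced
by mutating $Q(\Phi)$ at~$z$.
\end{proof}

\begin{lemma}
\label{lem:two}
If the exchange relation is \eqref{eq:tri}, \eqref{eq:black}, or \eqref{eq:white},
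and $M_1,M_2\neq0$, then $P=zz'$.
\end{lemma}

\begin{proof}
Both $AA'$ and $g$ are products of irreducible special invariants, so $P$ is too.
By Lemma~\ref{lem:step}(b), it suffices to show that $P$ has at most two distinct
irreducible factors.

In \eqref{eq:tri}, the triangle must be inner. If one of its edges cuts off a mixed
ear at~$i$, then $e_i$ divides both labels on that edge, and these labels occur in
different terms. So the product of all such $e_i$ divides~$g$.
By Corollary~\ref{cor:factors}(c) and its reversal, $P$ divides a product of two
irreducibles.

By color reversal, it remains to treat \eqref{eq:black}, where $M_1=J_q^rJ_{prs}$ and
$M_2=J_s^rJ_{pqr}$. We use the following \emph{twist}, defined for a diagonal $ij$
on the open set $J_i^j\ne0$.
For $t\in\CC^*$, let $h_t$ be the linear map that multiplies $x_i$ by $t$ and fixes
$\ker y_j$ pointwise. It has determinant~$t$, and it rescales each of
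$x_i,y_i,x_j,y_j$ by a power of~$t$.
Choose one of the two open arcs between $i$ and~$j$, and apply $h_t$ to the $v_k$ on
that arc. If we apply $h_t$ to the flags on the arc and keep the other flags, then
\eqref{eq:flags} still holds up to powers of~$t$. So, up to such powers, these are the
flags of the new configuration. In particular, $h_t$ itself does not change.
We get an action of~$\CC^*$, that is, a $\ZZ$-grading of $S[1/J_i^j]$.

We claim that $i,j$ can be chosen so that $J_i^j$ is irreducible and $M_1,M_2$ are
homogeneous of degrees differing by~$1$. In checking this, we can ignore the
rescaling of the flags, since $M_1/M_2$ has formal degrees zero.

If $J_p^r$ is irreducible, take $(i,j)=(p,r)$ and the arc containing~$q$.
Decompose $x_q$ along $x_p$ and $\ker y_r$. We see that $J_q^r$ is multiplied by~$t$,
while $J_{pqr}$, $J_{prs}$, and $J_s^r$ are unchanged.

Otherwise Proposition~\ref{prop:irreducible}(a) applies. Formula \eqref{eq:fac2} would
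give $J_{pqr}=0$, and its reversal would give $J_s^r=0$. Two possibilities remain.
\begin{itemize}
\item
We have $r=p+3$, and the colors from $p$ read $\W\B\W$. Then $q=p+1$, since
$J_{p+2}^r=0$. Take $(i,j)=(p+2,p)$ and the arc $\{q\}$, so that $J_i^j=e_p$.
The twist multiplies the second summand of $e_px_q=x_p+c_px_{p+2}$ by~$t$.
Hence it multiplies $J_{pqr}$ by $t$ and fixes $J_q^r$.
If $e_p$ were reducible, then by Corollary~\ref{cor:factors}(b) we would have $N=5$,
$r$ black, and $s=r+1$, so that $J_s^r=0$.
\item
We have $p=r+3$, and the colors from $r$ read $\B\W\B$. Then $s=r+2$, since
$J_{r+1}^r=0$. Take $(i,j)=(p,r+1)$ and the arc $\{s\}$, so that $J_i^j=e_{r+1}$.
The twist multiplies the second summand of $e_{r+1}x_s=x_{r+1}+c_{r+1}x_p$ by~$t$.
Hence it multiplies $J_s^r$ by $t$ and fixes $J_{prs}$.
Since $r$ is black, $e_{r+1}$ is irreducible by Corollary~\ref{cor:factors}(b).
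\end{itemize}
This proves the claim.

In a graded domain, factors of homogeneous elements are homogeneous. So $P_1$ and
$P_2$ are homogeneous of degrees differing by~$1$. The difference between the top and
bottom degrees of an element is additive under products. Hence, in any factorization
of $P$ into two factors, one factor is homogeneous. It divides both $P_1$ and~$P_2$,
and so it is a unit. Thus $P$ is irreducible in $S[1/J_i^j]$, and it has at most one
irreducible factor other than~$J_i^j$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof-main}

A triangle that is not inner has a vanishing term in~\eqref{eq:tri}.
By Lemma~\ref{lem:step}(a), admissible colorings of $T$ that agree on the inner
triangles give the same pair $(Q,\zz)$.

\begin{lemma}
\label{lem:alternating}
Two admissible colored triangulations that differ only inside an alternating
quadrilateral give the same pair $(Q,\zz)$.
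\end{lemma}

\begin{proof}
By color reversal, we may assume that the quadrilateral is $1234$ and that $1,2,3$
have colors $\W\B\W$. We may take the triangles $134$ and $124$ to be black.
Put $h=J_4^1$. We have $J_1^2=J_3^2=J_3^4=0$, and
\begin{gather*}
J_2^1=c_1,\quad J_2^3=c_2,\quad J_4^3=c_3,\quad J_3^1=e_1,\quad J_2^4=e_2,\quad
J_1^4=e_1e_2,\\
J_1^3=J^{123}=c_2e_1,\quad J_4^2=J_{234}=c_3e_2,\quad
J_{134}=c_3e_1e_2,\quad J_{124}=c_1c_3e_2 .
\end{gather*}
So both triangulations contribute the factors of $c_1,c_2,c_3,e_1,e_2,h$ to~$\zz$.
The four triangles contribute to $\Omega$ as follows:
\begin{align*}
123:&\quad c_1\wedge e_1-c_2\wedge e_1, &
134:&\quad (c_2c_3)\wedge e_1+c_2\wedge e_2+h\wedge(c_3e_2),\\
234:&\quad c_2\wedge e_2, &
124:&\quad (c_1c_3)\wedge e_1+h\wedge(c_3e_2).
\end{align*}
The two rows have the same sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mathcal E$ be the set of admissible colored triangulations, together with the
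intermediate frames of Lemma~\ref{lem:admissible}(b).
By Lemma~\ref{lem:torus}, each $\Phi\in\mathcal E$ gives a seed $(Q(\Phi),\zz(\Phi))$.
For now, we freeze the set
\[
\cc^*=\bigcap_{\Phi\in\mathcal E}\zz(\Phi)\ \supset\ \cc_\sigma .
\]
We show at the end of Section~\ref{sec:exchange} that $\cc^*=\cc_\sigma$.

By Lemmas~\ref{lem:step} and~\ref{lem:two}, a mutation within $\mathcal E$ with
exchange relation \eqref{eq:tri}, \eqref{eq:black}, or \eqref{eq:white} either
preserves the seed, or mutates it at a variable outside~$\cc^*$.
The admissible colorings of one triangulation are connected by such mutations.

Now consider a flip, and the four triangles spanned by the vertices of its
quadrilateral. If none of them is a $\W\B$-ear, color them black. If none is a
$\B\W$-ear, color them white. In both cases, Proposition~\ref{prop:fg}(c) realizes the
flip by four such mutations. If both kinds of ears occur, then they share a side,
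because $N\ge5$. So the quadrilateral is alternating, and
Lemma~\ref{lem:alternating} applies.
Since any two triangulations are connected by flips, all the seeds coming from
$\mathcal E$ are mutation equivalent. Let $\Acal$ be their cluster algebra.

Each Weyl generator is a label of some $\Phi\in\mathcal E$, and so it is a monomial in
$\zz(\Phi)$. Hence $R\subset\Acal$.
Conversely, write $w\in\Acal$ as a reduced fraction over~$R$.
By Theorem~\ref{th:laurent}, an irreducible factor of its denominator would lie in
$\zz(\Phi)\setminus\cc^*$ for every $\Phi\in\mathcal E$. This contradicts the
definition of~$\cc^*$. Hence $w\in R$, and $\Acal=R$.
\end{proof}

\section{Exchange relations}
\label{sec:exchange}

We continue to freeze $\cc^*$, so that $R=\Acal(Q(T),\zz(T))$.
Suppose that $z\in\zz(T)$ divides, in~$R$, a nonzero polynomial $P$ in the other
elements of $\zz(T)$. Then
\begin{equation}
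\label{eq:recognize}
\text{$z$ is mutable, and $P_z$ divides $P$ in $\CC[\zz(T)^{\pm1}]$}.
\end{equation}
Indeed, Theorem~\ref{th:laurent} applied to $P/z$ shows that $z$ is not frozen.
Applied in the adjacent seed, where $P/z=z'P/P_z$, it gives the divisibility.

\begin{proof}[Proof of Theorem~\ref{th:relations}(a)]
By Lemma~\ref{lem:alternating}, we need only consider the relations written for $T$
itself. Apart from those in item~(iii), each is an exchange relation of a coloring of
$T$ in which all inner triangles are black, by Proposition~\ref{prop:fg}.
Since its terms are nonzero, this coloring and the mutated frame can be taken
admissible; see Lemma~\ref{lem:admissible}(a). The coloring gives the seed
$(Q(T),\zz(T))$. By Lemma~\ref{lem:step}(b) and~\eqref{eq:recognize}, the distilled
relation is the exchange relation of the private factor of the mutated label.

For item (iii), let $pqr$ be a $\W\B$-ear; the reversed case is the same.
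The conditions $J_r^s\ne0$ and $J_p^s\ne0$ say that neither $qrs$ nor $spq$ is a
$\B\W$-ear. So the flip of $pr$ can be carried out with white triangles. One of its
four exchange relations is
\[
J_q^sJ^{pqr}=J_q^rJ^{pqs}+J_q^pJ^{qrs}.
\]
By \eqref{eq:side} and \eqref{eq:fac2}, this is $c_q$ times~\eqref{eq:ear}.
By Lemma~\ref{lem:two}, its distilled form is $zz'=P$, where $z$ is the private factor
of $J^{pqr}=e_pc_q$. Thus $z$ divides~$e_p$, and $z\in\zz(T)$.
The terms of $P$ are coprime monomials in $\zz(T)\setminus\{z\}$, not both~$1$.
So $P$ is not a unit of $\CC[\zz(T)^{\pm1}]$, and as $z'$ is irreducible in~$R$, the
binomial $P$ is irreducible there. Now \eqref{eq:recognize} gives $P_z=P$.
(Here $P_z$ is not a constant, since $z$ is not a unit of~$R$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:relations}(b)]
Call a label of $T$ \emph{good} if it belongs to an inner triangle, or lies on a
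diagonal that does not cut off an ear, or is $e_p$ for an unmixed ear.
Each good label is mutated by a listed relation.
For an inner triangle, this is~\eqref{eq:tri}.
For a label $J_p^r$, we must color the two adjacent triangles so that no neighbor of
$J_p^r$ vanishes. Give an unmixed ear at $i$ the color of~$i$.
If $pqr$ is not an ear, color it black unless $J_q^r=0$. In that case it is not inner
and $J_p^q\ne0$, and we color it white. Treat $prs$ in the same way.
The resulting relation is of kind (i), (ii), or~(iv).
So the private factor of a good label is exchanged by a listed relation.

Assume that $\sigma$ is not exceptional, so that $e_i$ is irreducible for every mixed
ear. Let $z\in\zz(T)\setminus\cc_\sigma$.
If $z$ divides no nonzero label of an edge, then by \eqref{eq:side} and
Corollary~\ref{cor:factors}(c) it is the private factor of an inner triangle.
Otherwise $z$ divides a good label on a diagonal, or $z=e_p$ for a mixed ear.

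Suppose $z$ divides a good label $A$ on a diagonal. If $A$ is irreducible, then $z$ is
its private factor. If not, then $A=e_ie_{i+1}$, and the diagonal bounds an
alternating quadrilateral. By flipping inside it, we can make either of
$e_i,e_{i+1}$ a label. The other one is then the private factor of~$A$.

Suppose $z=e_p$ for a mixed ear. If the relation in (iii) has nonzero terms, then it
exchanges~$z$. If not, the ear lies in an alternating quadrilateral of~$T$, and $z$
divides the label \eqref{eq:fac3}, or its reversal, on the diagonal bounding it.
This label is good. That is clear for $N\ge6$. For $N=5$ the signature has four
vertices of one color, and the label is the $e_i$ of the opposite, unmixed ear.
So we are in the previous case.

Finally, let $\sigma=[\B\W\B\W\B]$; its reversal is treated in the same way.
Then $c_5=e_2e_3$, and $\cc_\sigma=\{c_1,\dots,c_4,e_2,e_3\}$ contains six of the seven
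elements of $\zz(T)$. The exchanged variables are mutable, and so lie outside
$\cc_\sigma$. Hence it suffices to find one listed relation.
If $T$ contains the unmixed ear at~$5$, then $e_5$ is good.
Otherwise alternating flips take $T$ to the triangulation with ears at $2$ and~$4$,
where \eqref{eq:ear} with $p=4$, $s=2$ has nonzero terms.
\end{proof}

In particular, every element of $\zz(T)\setminus\cc_\sigma$ is mutable.
Thus $\cc^*=\cc_\sigma$, which completes the proofs of Theorems~\ref{th:main}
and~\ref{th:relations}.

\end{document}
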